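# Quasi-polynomial sampling of finite temperature dynamical correlations in the Lieb-Liniger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sampling algorithm with a proven error bound and running time for the Lehmann representation of the single-particle Green's function in the repulsive Lieb-Liniger model. For $N$ particles at any fixed coupling, density and temperature it reaches accuracy $\varepsilon$, at arbitrary distances and times, in $\exp[O(\ln^3(N/\varepsilon)\ln\ln(N/\varepsilon))]$ operations. The samples are independent, and nothing is assumed about the convergence of a Markov chain. The same bound holds in generalized Gibbs ensembles and for the dynamical structure factor. The proof rests on a new sum rule for form factors.

## I. Introduction

The eigenstates and form factors of the Lieb-Liniger (LL) gas are known exactly [1,2], but its dynamical correlation functions at finite temperature and finite coupling are not. The obstacle is the sum over intermediate states, in which exponentially many terms matter [3,4]. Explicit summation is limited to low temperatures or moderate particle numbers [5,6]. The sum can be done analytically for impenetrable bosons [7], and order by order at strong coupling or low density [8]. The asymptotics of the associated Fredholm determinants have recently been analysed in detail [9]. At general coupling the determinant representation is operator valued [10] and has not led to an evaluation scheme.

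The most powerful general method is the Markov chain Monte Carlo (MCMC) algorithm of Senese and Essler [4], since extended to quantum quenches [11]. It agrees very well with the available benchmarks, but leaves two problems open. First, no bound on its mixing time is known. The normalization is an input of that method, so the total spectral weight cannot reveal whether relevant states have been missed. To our knowledge, no algorithm has been proved to evaluate the sum at finite coupling and temperature in less than exponential time. Second, the updates of Ref. [4] are almost always rejected for the density operator, and sampling its form factors was posed there as an open problem.

We give an algorithm that treats both operators in quasi-polynomial time, with a guaranteed error, at every repulsive coupling. The work is analytic and we report no simulations.

## II. Model and correlation functions

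On a ring of length $L$ the Hamiltonian is
$$H=\int_0^L dx\,\big[-\phi^\dagger\partial_x^2\phi+c\,(\phi^\dagger)^2\phi^2\big],\qquad 0<c<\infty. \tag{1}$$
A chemical potential would only multiply the Green's function by a phase. We measure lengths in units of $1/c$, so that **$c=1$ from now on**.

An $M$-particle eigenstate $|\boldsymbol\mu\rangle$ is fixed by a set $\mathbf J$ of distinct numbers $J_a\in\mathbb Z+(M-1)/2$. Its real, distinct rapidities solve
$$\xi_{\boldsymbol\mu}(\mu_a)=2\pi J_a,\qquad \xi_{\boldsymbol\mu}(z)=Lz+\sum_{b=1}^M\theta(z-\mu_b), \tag{2}$$
where $\theta(u)=2\arctan u$. We write $K=\theta'$, $E_{\boldsymbol\mu}=\sum_a\mu_a^2$ and $P_{\boldsymbol\mu}=\sum_a\mu_a$. The normalized eigenstates form an orthonormal basis [12].

Fix any eigenstate $|\boldsymbol\lambda\rangle$ with $N\ge2$ particles. Assume $L\ge1$ and put $n=N/L$. We treat the Bose field and the density $\varrho=\phi^\dagger\phi$ together, through the weights
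$$\mathcal P(\boldsymbol\mu)=\begin{cases}n^{-1}|\langle\boldsymbol\mu|\phi(0)|\boldsymbol\lambda\rangle|^2, & M=N-1\quad\text{(field)},\\ n^{-2}|\langle\boldsymbol\mu|\varrho(0)|\boldsymbol\lambda\rangle|^2, & M=N\quad\text{(density)}.\end{cases} \tag{3}$$
For the density we fix a momentum transfer $k\neq0$, and all sums run over states with $P_{\boldsymbol\mu}-P_{\boldsymbol\lambda}=k$. The weights add up to $1$ for the field and to at most $1$ for the density (Appendix B).

The Green's function and the dynamical structure factor are
$$C(x,t)=\langle\boldsymbol\lambda|\phi^\dagger(x,t)\phi(0,0)|\boldsymbol\lambda\rangle=n\sum_{\boldsymbol\mu}\mathcal P(\boldsymbol\mu)\,e^{i(E_{\boldsymbol\lambda}-E_{\boldsymbol\mu})t-i(P_{\boldsymbol\lambda}-P_{\boldsymbol\mu})x}, \tag{4}$$
$$\widetilde C_\varrho(k,\omega)=2\pi nN\sum_{\boldsymbol\mu}\mathcal P(\boldsymbol\mu)\,\delta(\omega-E_{\boldsymbol\mu}+E_{\boldsymbol\lambda}). \tag{5}$$
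As in Ref. [4], a thermal or generalized Gibbs ensemble (GGE) is represented by a single eigenstate $|\boldsymbol\lambda\rangle$.

For a target accuracy $0<\varepsilon\le1/2$ we define
$$\Lambda=\max\big(2,\max_j|\lambda_j|\big),\qquad X=\frac{NL\Lambda(1+|k|)}{\varepsilon},\qquad \ell=\ln X, \tag{6}$$
with $k=0$ for the field. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

## III. Determinantal sampling scheme

If the counting function $\xi_{\boldsymbol\mu}$ were the same for all $\boldsymbol\mu$, the rapidities would lie on a fixed lattice and the sum would be of free-fermion type. This observation underlies the dual fields of Ref. [10] and the functional translations of Refs. [13]. For hard rods a single number has to be frozen, which leads to an exact solution [14]. In the LL model a whole function has to be frozen. We show that a quasi-polynomial list of such functions suffices, and then sample from the resulting mixture of free-fermion measures. Similar mixtures over mean fields are used for approximately low-rank Ising models [15].

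*Relevant states.* With $q=N-M\in\{0,1\}$, define the residues $r_j$ by
$$R(z)=\frac{\prod_a(z-\mu_a)}{\prod_j(z-\lambda_j)}=1-q+\sum_{j=1}^N\frac{r_j}{z-\lambda_j}. \tag{7}$$
Their sum $r=\sum_jr_j$ equals $1$ for the field and $-k$ for the density. In Appendix B we prove the sum rule
$$\sum_{\boldsymbol\mu}\mathcal P(\boldsymbol\mu)\,\frac{r_j^2}{r^2}\le\frac1N,\qquad j=1,\dots,N. \tag{8}$$
Markov's inequality then gives
$$\sum_{\boldsymbol\mu\notin\mathcal G}\mathcal P(\boldsymbol\mu)\le\varepsilon,\qquad \mathcal G=\Big\{\boldsymbol\mu:\ \sum_jr_j^2\le r^2/\varepsilon\Big\}. \tag{9}$$
Call $\mu_a$ an *outlier* if $|\mu_a|>4\Lambda$, and a *bulk* rapidity otherwise. Appendix C shows that a state in $\mathcal G$ has at most $3\ell$ outliers, that $|\mu_a|\le X^3/2$, and that its quantum numbers lie in
$$\mathcal J=\{J\in\mathbb Z+(M-1)/2:\ |J|\le X^4\}. \tag{10}$$

*Labels.* Let $\delta=X^{-D}$, where $D$ is an absolute constant fixed in Appendix D, and let $p=\lceil16\Lambda\ln(1/\delta)\rceil$. Let $y_v=4\Lambda\cos(\pi v/p)$, $v=0,\dots,p$, be Chebyshev points, with Lagrange polynomials $l_v$. A label $s$ consists of

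- $p+1$ weights $\gamma_v\in\delta\mathbb Z$ with $|\gamma_v|\le N(p+1)+1$;
- $\lfloor3\ell\rfloor$ slots, each blank or holding a number $\tilde\mu_a\in\delta\mathbb Z$ with $|\tilde\mu_a|\le X^3$.

The set $\mathcal S$ of labels has $\exp[O(\Lambda\ell^2)]$ elements. Each label defines a trial counting function
$$\xi_s(z)=Lz+\sum_v\gamma_v\,\theta(z-y_v)+\sum_a\theta(z-\tilde\mu_a). \tag{11}$$
To each $\boldsymbol\mu\in\mathcal G$ we assign one label $s(\boldsymbol\mu)$. Its weights are the numbers $\sum_{\rm bulk}l_v(\mu_a)$, and its first slots hold the outliers in increasing order, all rounded to $\delta\mathbb Z$.

*Free-fermion measures.* Given a counting function $\xi$, let $z_J$ be a solution of $\xi(z_J)=2\pi J$, selected by a fixed rule if there are several. Put $\alpha=[\xi-\pi(M-1)]/2$ and
$$S_\xi(x,y)=2\,\mathrm{Im}\Big[e^{i\alpha(x)}\Big(\frac1{x-y}-\frac1{x-y-i}\Big)\Big]. \tag{12}$$
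Since $\sin\alpha(z_J)=0$, the function $S_\xi(x,z_J)$ is regular at $x=z_J$. Define a real matrix $U[\xi]$ with $M+1$ rows and columns $J\in\mathcal J$ by
$$U_{jJ}=\frac{S_\xi(\lambda_j,z_J)}{\sqrt{\xi_{\boldsymbol\lambda}'(\lambda_j)\,\xi'(z_J)}}\quad(j\le N),\qquad U_{N+1,J}=\frac1{\sqrt{\xi'(z_J)}}. \tag{13}$$
The last row is present only for the density. On $M$-element subsets of $\mathcal J$ consider the probability distribution
$$\mathcal Q_s(\mathbf J)=\frac{\det(\mathcal L_s)_{\mathbf J\mathbf J}}{Z_s},\qquad \mathcal L_s=U[\xi_s]^{T}U[\xi_s]+X^{-8}\,\mathbb 1. \tag{14}$$
This is a determinantal point process of fixed size. After one diagonalization of $\mathcal L_s$ it can be normalized and sampled exactly in time polynomial in $|\mathcal J|$ [16].

The central estimate, proved in Appendix D, is that for a sufficiently large absolute constant $A$,
$$\mathcal P(\boldsymbol\mu)\le\Gamma\,\mathcal Q_{s(\boldsymbol\mu)}(\mathbf J)\quad\text{for all }\boldsymbol\mu\in\mathcal G,\qquad \Gamma=e^{A\Lambda^2\ell^2\ln\Lambda}. \tag{15}$$

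*The algorithm.* One trial has four steps.

1. Draw $s\in\mathcal S$ uniformly. Stop without output if $\xi_s'(z_J)<1/2$ for some $J\in\mathcal J$.
2. Draw $\mathbf J$ from $\mathcal Q_s$.
3. Solve the exact Bethe equations (2). Stop without output unless $\boldsymbol\mu\in\mathcal G$ and $s(\boldsymbol\mu)=s$.
4. Evaluate the exact form factor (Appendix A) and output $\boldsymbol\mu$ with probability $\mathcal P(\boldsymbol\mu)/[\Gamma\mathcal Q_s(\mathbf J)]$.

Step 1 never stops at the label of a state in $\mathcal G$ (Appendix D), and by (15) the probability in step 4 is at most one. Each $\boldsymbol\mu\in\mathcal G$ is therefore returned with probability exactly
$$\mathcal P(\boldsymbol\mu)/\Omega,\qquad \Omega=\Gamma\,|\mathcal S|. \tag{16}$$
A trial takes a number of operations polynomial in $X$. Here we work in exact real arithmetic. Root finding, diagonalization and the solution of (2), which is a strongly convex minimization [17], count as polynomial-time subroutines.

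## IV. Results and analytic benchmarks

**Theorem.** *Let $|\boldsymbol\lambda\rangle$ be any eigenstate with $N\ge2$ and $L\ge1$, and let $\Lambda,\ell$ be given by (6). Each of the following takes*
$$\exp\big[O(\Lambda^2\ell^2\ln\Lambda)\big] \tag{17}$$
*operations on average.*

*(i) For the field, drawing an independent intermediate state from a distribution within total variation distance $\varepsilon$ of $\mathcal P$.*

*(ii) For the field or the density, producing a list of states from which $\sum_{\boldsymbol\mu}\mathcal P(\boldsymbol\mu)g(\boldsymbol\mu)$ is estimated with root-mean-square error at most $\sqrt2\,\varepsilon$, for any function $g$ with $|g|\le1$.*

For (i), repeat trials until one succeeds. By (9) and (16) this takes at most $2\Omega$ trials on average, and the output follows $\mathcal P$ conditioned on $\mathcal G$. For (ii), run $\lceil\Omega/\varepsilon^2\rceil$ trials and average $\Omega\,g(\boldsymbol\mu)$, counting failed trials as zero. The bias is at most $\varepsilon$ by (9). One trial has second moment at most $\Omega$, so the average has variance at most $\varepsilon^2$. This proves the theorem, given the appendices.

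In particular $C(x,t)$ is obtained with error $\sqrt2\,n\varepsilon$, and neither the error nor the cost depends on $x$ or $t$. Replacing $\varepsilon$ by $\varepsilon/N$ at most doubles $\ell$. It gives the integral of (5), or of the Fourier transform of (4), over any frequency window to accuracy $O(\varepsilon)$ at fixed density.

*Thermal states and GGEs.* Take a GGE whose driving term $\sum_m\beta_m\lambda^m$ has even degree $d$ and positive leading coefficient. Thermal states have $d=2$. By the Yang-Yang equations [17] the root density decays as $e^{-\beta_d\lambda^d(1+o(1))}$. The smooth representative states of Refs. [3,4] place their outermost quantum numbers where its tail has weight of order $1/L$. Hence $\max_j|I_j|/L=O((\ln N)^{1/d})$, where $I_j$ are the quantum numbers of $\boldsymbol\lambda$.

For the largest and the smallest rapidity all terms $\theta$ in (2) have the same sign, so $L\max_j|\lambda_j|\le2\pi\max_j|I_j|$. Thus $\Lambda=O((\ln N)^{1/d})$, and (17) becomes
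$$\exp\Big[O\Big(\ln^{2+2/d}\frac N\varepsilon\ \ln\ln\frac N\varepsilon\Big)\Big]. \tag{18}$$
The constant now depends on the coupling, the ensemble and $k$. For the ground state $\Lambda$ is bounded and the exponent is $O(\ln^2(N/\varepsilon))$.

*An error certificate.* The parameters in Sec. III are worst-case choices. Suppose one uses coarser labels and a smaller $\Gamma$, and caps the probability in step 4 at one. A trial then returns $\boldsymbol\mu$ with probability $\mathcal P'(\boldsymbol\mu)/\Omega$ for some $\mathcal P'\le\mathcal P$. Its success probability $p_{\rm acc}$ obeys $\Omega p_{\rm acc}=\sum\mathcal P'$. For the field, both $\mathcal P$ and the output distribution dominate $\mathcal P'$, so
$$\text{total variation error}\ \le\ 1-\Omega\,p_{\rm acc}. \tag{19}$$
The acceptance rate thus measures the missing spectral weight, as sum-rule saturation does in explicit summation [5].

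*Benchmarks.* For the field at $N=2$, write $\lambda_{12}=\lambda_1-\lambda_2$. Direct integration of the wave functions gives
$$|\langle\mu|\phi(0)|\boldsymbol\lambda\rangle|^2=\frac{4\lambda_{12}^2}{L^2[L+2K(\lambda_{12})](1+\lambda_{12}^2)(\lambda_1-\mu)^2(\lambda_2-\mu)^2}, \tag{20}$$
in agreement with (A5). The two terms of the wave function contribute in the ratio $r_1/r_2$, as (B1) requires. The left side of (8) equals $L/[2(L+2K(\lambda_{12}))]\le1/2$.

For general $N$ and $c\to\infty$, the vectors $\chi_j$ of (A4) become Slater determinants of orthogonal plane waves, with squared norm $1/L$. Then (8) is an equality for the field, so its constant is optimal.

## V. Discussion

We have shown that the Lehmann sums for the Green's function and the dynamical structure factor of the LL model can be evaluated with a guaranteed error in quasi-polynomial time. This covers all couplings and temperatures, and the GGEs considered in Ref. [4]. The exponentially many relevant states differ mainly in microscopic details, which a determinantal process handles exactly. By the sum rule (8), the information that couples to the interaction is carried by only $O(\Lambda\ell)$ numbers.

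The bound is not polynomial and its constants are not optimized. We do not claim that the scheme is faster than MCMC for the field at $N\approx200$. As in Ref. [4] we work at finite $L$, and we have not bounded the distance to the thermodynamic limit. Obtaining such a bound, and reducing the cost to a polynomial, remain open.

## Appendix A: Form factors

Determinant formulas for both form factors are known [5,10,19]. We need a version that keeps the individual terms of the wave function apart. Let
$$f(x,y)=\frac{x-y+i}{x-y},\qquad w(u)=1+u^2,\qquad \Delta(\boldsymbol\nu)=\prod_{a<b}(\nu_a-\nu_b),$$
$$Q_{\boldsymbol\nu}(z)=\prod_a(z-\nu_a),\qquad Y^\pm_{\boldsymbol\nu}(z)=e^{\mp iLz/2}Q_{\boldsymbol\nu}(z\pm i).$$
The Bethe equations say that $Y^+_{\boldsymbol\mu}+Y^-_{\boldsymbol\mu}$ vanishes at every $\mu_a$. For arbitrary distinct $\nu_a$, the unnormalized Bethe vector is
$$|\boldsymbol\nu)=\int_{0<x_1<\dots<x_M<L}d^Mx\sum_{\pi\in S_M}\prod_{a<b}f(\nu_{\pi a},\nu_{\pi b})\prod_ae^{i\nu_{\pi a}x_a}\phi^\dagger(x_a)|0\rangle. \tag{A1}$$

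We use two standard results. If $\boldsymbol\mu$ solves (2), the Gaudin-Korepin norm formula [18] reads
$$(\boldsymbol\mu|\boldsymbol\mu)=\frac{\prod_{a<b}w(\mu_a-\mu_b)}{\Delta(\boldsymbol\mu)^2}\det G_{\boldsymbol\mu},\qquad (G_{\boldsymbol\mu})_{ab}=\delta_{ab}\,\xi'_{\boldsymbol\mu}(\mu_a)-K(\mu_a-\mu_b). \tag{A2}$$
For such $\boldsymbol\mu$ and arbitrary complex $\boldsymbol\nu$, Slavnov's formula [19] reads, up to a phase independent of $\boldsymbol\nu$,
$$(\boldsymbol\mu|\boldsymbol\nu)=e^{iL\sum_b\nu_b/2}\,\frac{\det\mathcal M(\nu_b,\mu_a)}{\Delta(\boldsymbol\mu)\Delta(\boldsymbol\nu)},\qquad \mathcal M(z,\mu_a)=\frac{iY^+_{\boldsymbol\mu}(z)}{u(u+i)}-\frac{iY^-_{\boldsymbol\mu}(z)}{u(u-i)}, \tag{A3}$$
where $u=z-\mu_a$. For real $x$ one has $Y^\pm_{\boldsymbol\mu}(x)=\pm i|Y^+_{\boldsymbol\mu}(x)|e^{\mp i\alpha(x)}$, and therefore $\mathcal M(x,\mu_a)=|Y^+_{\boldsymbol\mu}(x)|\,S_{\xi_{\boldsymbol\mu}}(x,\mu_a)$.

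Setting $x_1=0$ in (A1) gives
$$\phi(0)|\boldsymbol\lambda\rangle=\sum_{j=1}^N|\chi_j\rangle,\qquad |\chi_j\rangle=\frac{\prod_{l\ne j}f(\lambda_j,\lambda_l)}{\sqrt{(\boldsymbol\lambda|\boldsymbol\lambda)}}\;|\boldsymbol\lambda\setminus\lambda_j). \tag{A4}$$
Put $F_j=\langle\boldsymbol\mu|\chi_j\rangle$ for the field and $F_j=\langle\boldsymbol\mu|\phi^\dagger(0)|\chi_j\rangle$ for the density. The form factor is $F=\sum_jF_j$.

Let $T$ be the $(M+1)\times M$ matrix with $T_{ja}=S_{\xi_{\boldsymbol\mu}}(\lambda_j,\mu_a)$ for $j\le N$ and, for the density, a last row of ones. Let $T^{(j)}$ be $T$ without row $j$. Up to a phase independent of $j$,
$$F_j=(-1)^j\,b_j\,\det T^{(j)}\sqrt{\frac{W}{\det G_{\boldsymbol\lambda}\det G_{\boldsymbol\mu}}}, \tag{A5}$$
$$b_j=\frac{Y^+_{\boldsymbol\lambda}(\lambda_j)}{|Y^+_{\boldsymbol\mu}(\lambda_j)|},\qquad W=\frac{\prod_{j,a}w(\lambda_j-\mu_a)}{\prod_{j<l}w(\lambda_j-\lambda_l)\prod_{a<b}w(\mu_a-\mu_b)}.$$
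For the field this follows from (A2)–(A4) and the identities
$$\prod_{l\neq j}f(\lambda_j,\lambda_l)=\frac{Q_{\boldsymbol\lambda}(\lambda_j+i)}{iQ'_{\boldsymbol\lambda}(\lambda_j)},\qquad \Delta(\boldsymbol\lambda)=(-1)^{j-1}Q_{\boldsymbol\lambda}'(\lambda_j)\,\Delta(\boldsymbol\lambda\setminus\lambda_j).$$

For the density we use $(\boldsymbol\mu|\phi^\dagger(0)|\boldsymbol\nu)=\lim_{y\to\infty}y\,(\boldsymbol\mu|iy,\boldsymbol\nu)$. This holds because $ye^{-yx_1}$ concentrates at $x_1=0$, while the terms of (A1) with $iy$ in any other position contribute $O(y^{-2})$ to the scalar product. In (A3), with $z=iy$,
$$y\,e^{iLz/2}\,\mathcal M(z,\mu_a)/Q_{\boldsymbol\nu}(z)\to1.$$
This produces the row of ones, and the rest of the calculation is unchanged.

## Appendix B: Proof of the sum rule

*The partial amplitudes.* We first show that
$$F_j=\frac{r_j}{r}\,F. \tag{B1}$$
The residue argument is a variant of the usual derivation of orthogonality from (A3) [19]. Using $Y^+_{\boldsymbol\lambda}(\lambda_j)=-Y^-_{\boldsymbol\lambda}(\lambda_j)$ and writing $u_j=\lambda_j-\mu_a$, we have
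$$\sum_{j=1}^N\frac{r_j}{b_j}T_{ja}=i\sum_{j:\,r_j\neq0}r_j\left[\frac{R(\lambda_j+i)}{u_j(u_j+i)}+\frac{R(\lambda_j-i)}{u_j(u_j-i)}\right]. \tag{B2}$$
The sum on the right is the sum of the residues, at the poles of $R(z)R(z+i)$, of
$$\frac{R(z)R(z+i)}{(z-\mu_a)(z-\mu_a+i)}.$$
This function is $O(z^{-2})$ at infinity. Its remaining residues, at $\mu_a$ and $\mu_a-i$, add up to $-iR(\mu_a)[R(\mu_a+i)-R(\mu_a-i)]$. If $\mu_a$ differs from all $\lambda_j$, then $R(\mu_a)=0$. Otherwise both sets of Bethe equations hold at $\mu_a$, and the bracket vanishes. So (B2) is zero.

The vector $(r_j/b_j)$, extended by a zero for the density, is thus a left null vector of $T$. It is non-zero because $r\neq0$. The cofactors $(-1)^j\det T^{(j)}$ also form a left null vector. If $T$ has rank $M$ the two are proportional, and otherwise all cofactors vanish. By (A5), $F_j$ is in both cases a $j$-independent multiple of $r_j$, which is (B1).

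*The norm of $\chi_j$.* Next we show that
$$\langle\chi_j|\chi_j\rangle\le(G_{\boldsymbol\lambda}^{-1})_{jj}\le1/L. \tag{B3}$$
The set $\boldsymbol\nu=\boldsymbol\lambda\setminus\lambda_j$ does not solve the Bethe equations of the ring. It does solve those of a ring with an impurity that takes the place of the removed particle.

We use the following facts from the algebraic Bethe ansatz [2].

(a) The LL monodromy matrix $\mathcal T(z)$, with entries $\mathcal A,\mathcal B,\mathcal C,\mathcal D$, obeys the rational Yang-Baxter algebra with vacuum eigenvalues $a(z)=e^{-iLz/2}$ and $d(z)=e^{iLz/2}$. For real $z$, $\mathcal C=\mathcal B^\dagger$ and $\mathcal D=\mathcal A^\dagger$. For real $\boldsymbol\nu$, $\prod_l\mathcal B(\nu_l)|0\rangle$ equals $|\boldsymbol\nu)$ up to a phase.

(b) For one bosonic mode $\psi$ with $\hat m=\psi^\dagger\psi$, the Izergin-Korepin matrix at lattice spacing 2 [20],
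$$\mathsf L(z)=\begin{pmatrix}1+\hat m-iz&-i\psi^\dagger\sqrt{2+\hat m}\\ i\sqrt{2+\hat m}\,\psi&1+\hat m+iz\end{pmatrix},$$
obeys the same algebra. So do constant diagonal matrices, and products of solutions acting on different spaces.

(c) In any such model, suppose that $d(\nu_l)/a(\nu_l)=\prod_{l'\ne l}f(\nu_l,\nu_{l'})/f(\nu_{l'},\nu_l)$ for all $l$. Then $\langle0|\prod\mathcal C(\nu_l)\prod\mathcal B(\nu_l)|0\rangle$ equals $\prod_la(\nu_l)d(\nu_l)$ times the right side of (A2) for $\boldsymbol\nu$, with $L$ in the $l$th diagonal entry replaced by $-i\partial_z\ln(d/a)$ at $\nu_l$ [18].

Consider $\widetilde{\mathcal T}(z)=\mathrm{diag}(i,-i)\,\mathsf L(z-\lambda_j)\,\mathcal T(z)$. It satisfies $\widetilde{\mathcal C}=\widetilde{\mathcal B}^\dagger$ for real $z$, and
$$\tilde a\tilde d=w(z-\lambda_j),\qquad \frac{\tilde d}{\tilde a}=-e^{iLz+i\theta(z-\lambda_j)}=e^{iLz}\,\frac{f(\lambda_j,z)}{f(z,\lambda_j)}.$$
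The hypothesis of (c) therefore consists of the Bethe equations of $\boldsymbol\lambda$ for $l\ne j$. The Gaudin matrix in (c) is $G_{\boldsymbol\lambda}$ without row and column $j$, which we call $G^{(j)}$. Hence
$$\Big\|\prod_l\widetilde{\mathcal B}(\nu_l)|0\rangle\Big\|^2=\prod_lw(\nu_l-\lambda_j)\ \frac{\prod_{l<l'}w(\nu_l-\nu_{l'})}{\Delta(\boldsymbol\nu)^2}\det G^{(j)}. \tag{B4}$$

Now $\widetilde{\mathcal B}=i(\mathsf L_{11}\mathcal B+\mathsf L_{12}\mathcal D)$, where $\mathsf L_{11}$ conserves $\hat m$ and $\mathsf L_{12}$ raises it. The $\hat m=0$ component of the vector in (B4) is thus $\prod_l[1-i(\nu_l-\lambda_j)]\,|\boldsymbol\nu)$, up to a phase. Its squared norm, $\prod_lw(\nu_l-\lambda_j)\,(\boldsymbol\nu|\boldsymbol\nu)$, cannot exceed (B4).

Inserting this in (A4) gives $\langle\chi_j|\chi_j\rangle\le\det G^{(j)}/\det G_{\boldsymbol\lambda}$, the first inequality in (B3). The second holds because $G_{\boldsymbol\lambda}-L\mathbb 1$ is a graph Laplacian with positive weights, so that $G_{\boldsymbol\lambda}\ge L$.

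*Conclusion.* For the field, Bessel's inequality and (B3) give $\sum_{\boldsymbol\mu}|F_j|^2\le1/L$.

For the density, translation invariance gives $\langle\boldsymbol\mu|\varrho(0)|\boldsymbol\mu'\rangle=n\,\delta_{\boldsymbol\mu\boldsymbol\mu'}$ within a momentum sector. The vectors $n^{-1/2}\phi(0)|\boldsymbol\mu\rangle$ are therefore orthonormal. Bessel's inequality yields $\sum_{\boldsymbol\mu}|F_j|^2\le n/L$, and also $\sum_{\boldsymbol\mu}\mathcal P\le1$.

In both cases (B1) and (3) now give (8).

## Appendix C: Structure of the relevant states

Let $\boldsymbol\mu\in\mathcal G$ have $m$ outliers. We use $X\ge8$, $X\ge4\Lambda$ and $X\ge4NL$ throughout. Cauchy-Schwarz gives $\sum_j|r_j|\le|r|\sqrt{N/\varepsilon}\le X/2$. With $\mathrm{dist}(z)$ the distance from $z$ to $[-\Lambda,\Lambda]$, it follows that
$$|R(z)|\le X/\min(1,\mathrm{dist}(z)). \tag{C1}$$

*Outliers.* The function $z^qR(z)$ is analytic for $|z|\ge2\Lambda$, equals $1$ at infinity, and is bounded by $X^2$ on $|z|=2\Lambda$. Jensen's formula in the variable $1/z$ gives
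$$\sum_{\rm outliers}\ln\frac{|\mu_a|}{2\Lambda}\le2\ell. \tag{C2}$$
Each term exceeds $\ln2$. Hence $m\le3\ell$ and $|\mu_a|\le2\Lambda X^2\le X^3/2$. Equation (2) then gives $|J_a|\le X^4$.

*Bulk.* Let $\sigma_0=\sum_{\rm bulk}\delta_{\mu_a}-\sum_j\delta_{\lambda_j}$. Put $z(\zeta)=2\Lambda(\zeta+\zeta^{-1})$ and $\eta=1/(32\Lambda)$. The image $\mathcal E$ of the circle $|\zeta|=e^{2\eta}$ is an ellipse around $[-4\Lambda,4\Lambda]$, on which $|\mathrm{Im}\,z|<1/3$ and $|z|\le5\Lambda$. We claim that for every $h$ analytic on and inside $\mathcal E$,
$$\Big|\int h\,d\sigma_0\Big|\le130\,\Lambda\ell\,\max_{\mathcal E}|h|. \tag{C3}$$

Let $R_0(z)=R(z)/\prod_{\rm outliers}(z-\mu_a)$. For $|z|\le2\Lambda$, (C1) gives
$$|R_0(z)|\le(2\Lambda)^{-m}X/\min(1,\mathrm{dist}(z)).$$
The maximum principle extends this bound to $|z|>2\Lambda$.

The function $\Phi(\zeta)=(2\Lambda\zeta)^{m+q}R_0(z(\zeta))$ is analytic and has no zeros for $|\zeta|>1$, and $\Phi(\infty)=1$. At $\zeta=e^{\eta+i\varphi}$ we have $|\mathrm{Re}\,z|\ge2\Lambda$ if $|\cos\varphi|\ge1/2$, and $|\mathrm{Im}\,z|\ge\sqrt3/16$ otherwise. So $\mathrm{dist}(z)\ge1/10$ on this circle, and
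$$|\Phi|\le20\Lambda X e^{\eta(m+1)}\le X^4.$$

Consequently $4\ell-\ln\Phi$ has non-negative real part for $|\zeta|>e^\eta$ and equals $4\ell$ at infinity. By the Herglotz representation,
$$4\ell-\ln\Phi(\zeta)=\int\frac{\zeta+\zeta'}{\zeta-\zeta'}\,d\tau(\zeta'),$$
where $\tau$ is a positive measure of mass $4\ell$ on $|\zeta'|=e^\eta$. For such $\zeta'$,
$$\frac1{2\pi}\oint_{|\zeta|=e^{2\eta}}\frac{2|\zeta'|\,|d\zeta|}{|\zeta-\zeta'|^2}=\frac1{\sinh\eta}.$$
Differentiating the representation therefore gives
$$\frac1{2\pi}\oint_{\mathcal E}\Big|\frac{R_0'}{R_0}\Big|\,|dz|\le m+1+\frac{4\ell}{\eta}\le130\,\Lambda\ell.$$
Since $\int h\,d\sigma_0=(2\pi i)^{-1}\oint_{\mathcal E}h\,R_0'/R_0\,dz$, this proves (C3).

*The factors in (A5).* Let $\sigma=\sigma_0+\sum_{\rm outliers}\delta_{\mu_a}$. Since $w(0)=1$,
$$\ln W=-\tfrac12\iint\ln w(x-y)\,d\sigma(x)\,d\sigma(y).$$
For $|\mathrm{Im}\,u|\le2/3$ the function $\ln w(u)$ is analytic and $O(\ln(2+|u|))$. There are three contributions to $\ln W$.

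- The $\sigma_0$–$\sigma_0$ term is $O(\Lambda^2\ell^2\ln\Lambda)$, by (C3) in each variable.
- The cross terms are $O(\Lambda\ell)\sum_{\rm outliers}\ln|\mu_a|=O(\Lambda\ell^2\ln\Lambda)$, by (C2) and (C3).
- The outlier–outlier terms are not positive.

Similarly, $\ln|b_j|^2=-\int\ln w(\lambda_j-y)\,d\sigma(y)$ and $\xi_{\boldsymbol\mu}'(x)-\xi_{\boldsymbol\lambda}'(x)=\int K(x-y)\,d\sigma(y)$. We obtain
$$W\le e^{O(\Lambda^2\ell^2\ln\Lambda)},\qquad |b_j|^2\le e^{O(\Lambda\ell\ln\Lambda)},\qquad \sup_{\mathbb R}|\xi_{\boldsymbol\mu}'-\xi_{\boldsymbol\lambda}'|=O(\Lambda\ell). \tag{C4}$$

*Gaudin determinants.* Because $K(u)\ge1$ for $|u|\le1$, the number $\xi'_{\boldsymbol\mu}(\mu_a)$ is at least the number of rapidities in any unit interval containing $\mu_a$. Each unit interval thus contributes at most $1$ to $\sum_a1/\xi'_{\boldsymbol\mu}(\mu_a)$, and likewise for $\boldsymbol\lambda$:
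$$\sum_j\frac1{\xi'_{\boldsymbol\lambda}(\lambda_j)}\le2\Lambda+1,\qquad \sum_a\frac1{\xi'_{\boldsymbol\mu}(\mu_a)}\le8\Lambda+1+m. \tag{C5}$$

Let $x_a$ be the eigenvalues of the matrix $K(\mu_a-\mu_b)/\sqrt{\xi'_{\boldsymbol\mu}(\mu_a)\xi'_{\boldsymbol\mu}(\mu_b)}$. They are non-negative because $K$ has a positive Fourier transform. They obey $1-x_a\ge1/X$ because $G_{\boldsymbol\mu}\ge L\ge1$ and $\xi'_{\boldsymbol\mu}\le X$. Their sum is $O(\Lambda+\ell)$ by (C5). The elementary inequality $-\ln(1-x)\le x[1-\ln(1-x)]$ gives $-\ln(1-x_a)\le(1+\ell)x_a$, so that
$$\det G_{\boldsymbol\mu}\ge e^{-O(\Lambda\ell+\ell^2)}\prod_a\xi'_{\boldsymbol\mu}(\mu_a). \tag{C6}$$
The same bound holds for $\boldsymbol\lambda$.

## Appendix D: Proof of the sampling bound

Fix $\boldsymbol\mu\in\mathcal G$ and $s=s(\boldsymbol\mu)$. Write $\xi=\xi_{\boldsymbol\mu}$, $U=U[\xi]$ and $\widetilde U=U[\xi_s]$. A subscript $\mathbf J$ selects the columns in $\mathbf J$. Note that $|\mathcal J|\le X^5$ and $M+1\le X$.

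*Comparison with the exact counting function.* By (A5) and Cauchy-Schwarz,
$$|F|^2\le\frac{W\sum_j|b_j|^2}{\det G_{\boldsymbol\lambda}\det G_{\boldsymbol\mu}}\sum_j\big(\det T^{(j)}\big)^2.$$
Since $z_{J_a}=\mu_a$, the matrix $U_{\mathbf J}$ is $T$ with rescaled rows and columns. By Cauchy-Binet and $\xi'_{\boldsymbol\lambda}\ge1$, the last sum is at most $\det(U_{\mathbf J}^TU_{\mathbf J})\prod_j\xi'_{\boldsymbol\lambda}(\lambda_j)\prod_a\xi'(\mu_a)$. With (C4), (C6) and $1/n\le X$ we find
$$\mathcal P(\boldsymbol\mu)\le e^{O(\Lambda^2\ell^2\ln\Lambda)}\det(U_{\mathbf J}^TU_{\mathbf J}). \tag{D1}$$

*Row norms.* The function
$$e^{2i\alpha(z)}=(-1)^{M-1}e^{iLz}\prod_a\frac{1+i(z-\mu_a)}{1-i(z-\mu_a)}$$
has modulus at most $e^{-L\,\mathrm{Im}z}$ in the upper half plane. Hence $\Xi(z)=\frac12\cot\alpha(z)$ has poles only at the real points $z_J$, with residues $1/\xi'(z_J)$. It is bounded on a sequence of large circles passing between the poles. For real $x$ it obeys $|\Xi(x\pm i)|\le\frac12\coth\frac12<1.09$.

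Put $u_J=x-z_J$ and let $J$ run over the full lattice $\mathbb Z+(M-1)/2$. The residue theorem gives
$$\sum_J\frac{1}{\xi'(z_J)\,u_J^2}=\frac{\xi'(x)}{4\sin^2\alpha(x)},\qquad \sum_J\frac1{\xi'(z_J)(1+u_J^2)}=-\mathrm{Im}\,\Xi(x+i),$$
$$\sum_J\frac1{\xi'(z_J)\,u_J(u_J-i)}=i\,[\Xi(x)-\Xi(x-i)].$$
We square $S_\xi(x,z_J)=2\sin\alpha(x)/u_J-2\,\mathrm{Im}[e^{i\alpha(x)}/(u_J-i)]$ and use $|\sin\alpha(x)\,\Xi(x)|\le1/2$. This yields
$$\sum_J\frac{S_\xi(x,z_J)^2}{\xi'(z_J)}\le\xi'(x)+8\big(\tfrac12+1.09\big)+4(1.09)\le\xi'(x)+18. \tag{D2}$$
By continuity of the partial sums, (D2) also holds when $\sin\alpha(x)=0$.

By (C4) and (D2), row $j\le N$ of $U$ has squared norm at most $1+O(\Lambda\ell)/\xi'_{\boldsymbol\lambda}(\lambda_j)$. The extra row for the density has squared norm at most $X^5$. With (C5), the rows $U_j$ therefore satisfy
$$\prod_j\max(1,\|U_j\|^2)\le e^{O(\Lambda^2\ell)}. \tag{D3}$$

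*Passing to the label.* Suppose $h$ is analytic on and inside $\mathcal E$. Its interpolant at the points $y_v$ then has error at most $4e^{-2\eta p}\max_{\mathcal E}|h|/(e^{2\eta}-1)$ on $[-4\Lambda,4\Lambda]$, and $|l_v|\le p+1$ on that interval [21]. The second bound shows that $s(\boldsymbol\mu)\in\mathcal S$. The first is at most $64\Lambda\delta\max_{\mathcal E}|h|$.

We apply this to $h(y)=\theta(z-y)$ and $h(y)=K(z-y)$, which are bounded on $\mathcal E$ uniformly in real $z$. Adding the rounding errors gives
$$\delta':=\sup_{\mathbb R}\big(|\xi_s-\xi|+|\xi_s'-\xi'|\big)=O\big((N\Lambda+p+m)\delta\big)=O(DX^{2-D}). \tag{D4}$$
For large $D$ we have $\delta'\le1/2$. Then $\xi_s'\ge1/2$, so step 1 of the algorithm does not stop.

Since $\xi'\ge1$, each $z_J$ moves by at most $\delta'$ when $\xi$ is replaced by $\xi_s$. The apparently singular part of (12) can be written as
$$\frac{2\sin\alpha(x)}{x-z_J}=\int_0^1(\xi'\cos\alpha)\big(z_J+t(x-z_J)\big)\,dt.$$
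As $\xi'\le X$ and $|\xi''|\le X$, this is $O(X)$ and changes by $O(X^2\delta')$. The other part of (12) is $O(1)$ and changes by $O(\delta')$. The factor $\xi'(z_J)^{-1/2}$ changes by $O(X\delta')$.

Each of the at most $X^6$ entries of $U$ thus changes by $O(X^2\delta')$, so $\|\widetilde U-U\|=O(DX^{7-D})$. Because $X\ge8$, we can fix an absolute constant $D$ such that
$$\|\widetilde U-U\|\le X^{-5}. \tag{D5}$$
In particular (D3) also holds for $\widetilde U$.

Let $t_a$ and $\tilde t_a$ be the ordered singular values of $U_{\mathbf J}$ and $\widetilde U_{\mathbf J}$. Weyl's inequality and Cauchy-Schwarz give
$$t_a^2\le(\tilde t_a+X^{-5})^2\le(1+X^{-2})(\tilde t_a^2+X^{-8}).$$
Taking the product over $a$ yields
$$\det(U_{\mathbf J}^TU_{\mathbf J})\le e\,\det(\mathcal L_s)_{\mathbf J\mathbf J}=e\,Z_s\,\mathcal Q_s(\mathbf J). \tag{D6}$$

*Normalization.* Let $e_v$ be the sum of the principal $v\times v$ minors of $\widetilde U^T\widetilde U$, which equals the corresponding sum for $\widetilde U\widetilde U^T$. Expanding (14) in powers of $X^{-8}$ gives
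$$Z_s=\sum_{v=0}^MX^{-8v}\binom{|\mathcal J|-M+v}{v}\,e_{M-v}.$$
The binomial coefficient is at most $X^{5v}/v!$. The matrix $\widetilde U\widetilde U^T$ has $\binom{M+1}{v+1}\le X^{v+1}$ principal minors of size $M-v$. By Hadamard's inequality each is at most $\Pi=\prod_j\max(1,\|\widetilde U_j\|^2)$. Therefore
$$Z_s\le X\,\Pi\sum_{v\ge0}\frac{X^{-2v}}{v!}\le e^{O(\Lambda^2\ell)}. \tag{D7}$$
Equations (D1), (D6) and (D7) together give (15), which completes the proof of the theorem.
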